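\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of recurrence for $\Z^d$-Weyl systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso, Hern\'andez, and Maass proved that every set of Bohr recurrence in $\Z^d$ is a set of recurrence for all minimal $\Z^d$-Weyl systems. We give a short, self-contained proof based on two facts: the characters of a compact abelian group form an orthonormal basis, and characters of subgroups extend. The proof uses neither minimality nor nilpotency, and it also gives measurable recurrence.
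\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of recurrence is to decide which sets of times force open sets to return to themselves in every minimal system. Such a set must do so for rotations, that is, it must be a set of Bohr recurrence. Whether this condition is also sufficient is known as Katznelson's question \cite{Kat}. We refer to \cite{GKR} for its history and to \cite{Gri} for its version in other abelian groups.

For $\Z$-actions, the answer is positive for nilsystems, by a theorem of Host, Kra, and Maass \cite[Theorem 4.1]{HKM}, and for certain skew products, by work of Glasscock, Koutsogiannis, and Richter \cite{GKR}. Two proofs are given in \cite{HKM}. One is topological. The other is shorter and splits a correlation sequence into an almost periodic part and a part that tends to zero. It relies on a spectral property that was then available under an additional hypothesis, and that Ackelsberg, Richter, and Shalom \cite{ARS} later established for all ergodic $\Z$-nilsystems.

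Donoso, Hern\'andez, and Maass \cite{DHM} carried the topological proof over to $\Z^d$-Weyl systems, the $\Z^d$-nilsystems $G/\Gamma$ in which $G$ has an abelian identity component. They argue by induction on the nilpotency step. The inductive step needs a simultaneous approximation theorem, and to apply it they repeatedly refine the set of times and change coordinates in $\Z^d$, until the limiting ratios between coordinates satisfy an independence condition. The purpose of this note is to prove their main theorem directly, which we do in Section~\ref{sec:weyl}.

\begin{thmx}[Donoso, Hern\'andez, and Maass]\label{thm:A}
Let $d,s\geq 1$. Every set of Bohr recurrence $R\subseteq\Z^d$ is a set of recurrence for every minimal $s$-step $\Z^d$-Weyl system.
\end{thmx}

We deduce Theorem~\ref{thm:A} from the following version of Khintchine's recurrence theorem for affine actions, proved in Section~\ref{sec:affine}.

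\begin{thmx}\label{thm:B}
Let $(T^h)_{h\in H}$ be an affine action of an abelian group $H$ on a compact abelian group $K$ with Haar probability measure $m$. For every Borel set $A\subseteq K$ and every $\epsilon>0$, the inequality
\[
m(A\cap T^{-h}A)>m(A)^2-\epsilon
\]
holds for all $h$ in some Bohr neighborhood of $0$.
\end{thmx}

The idea is that an affine action permutes the characters of $K$ up to scalars. The times that take a character to a given different one lie in a nontrivial coset of its stabilizer, and a Bohr neighborhood can avoid this coset. On the stabilizer the character is an eigenfunction, and a Bohr neighborhood can keep the eigenvalue close to $1$. So in the Fourier expansion of $m(A\cap T^{-h}A)$, each term has nonnegative real part on a Bohr neighborhood, and the constant term is $m(A)^2$.

The ingredients have earlier sources. The study of an automorphism through the orbits of characters goes back to Halmos \cite{Hal}, and for an affine $\Z$-nilsystem this computation appears in \cite[Appendix A]{ARS}. Using a Bohr neighborhood to make finitely many Fourier terms nonnegative is the classical device of Bogolyubov and F\o lner \cite{Fol}. The affine description of Weyl systems, which we reprove, is that of Frantzikinakis and Kra \cite[Proposition 3.1]{FK}. The closest earlier argument is the spectral proof in \cite{HKM}, and a spectral approach for $\Z^d$-actions is suggested in the introduction of \cite{DHM}. The splitting used in \cite{HKM} fails for $d\geq2$ (Example~\ref{ej:singular}); our contribution is to observe that, in Weyl systems, positivity can take the place of decay. We do not treat nilsystems with a nonabelian identity component.

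\section{Notation and prerequisites}

\subsection{Sets of recurrence}
Throughout, $H$ is a discrete abelian group, written additively, and a character of $H$ is a homomorphism into the unit circle $\mathbb{S}^1$. Given characters $\theta_1,\ldots,\theta_k$ of $H$ and $\epsilon>0$, the set
\[
\Bohr(\theta_1,\ldots,\theta_k;\epsilon)=\{h\in H: |\theta_i(h)-1|<\epsilon \text{ for } i=1,\ldots,k\}
\]
is a \emph{Bohr neighborhood of $0$}. A subset of $H$ containing such a set is called \emph{$H$-Bohr$_0$}. A finite intersection of $H$-Bohr$_0$ sets is clearly $H$-Bohr$_0$.

\begin{defn}
A set $R\subseteq H$ is a \emph{set of Bohr recurrence} if it meets every $H$-Bohr$_0$ set. It is a \emph{set of recurrence} for an action $(T^h)_{h\in H}$ by homeomorphisms of a compact space $X$ if it meets
\[
N(U)=\{h\in H: U\cap T^{-h}U\neq\emptyset\}
\]
whenever $U\subseteq X$ is open and nonempty.
\end{defn}

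\subsection{Weyl systems}
The identity component of a Lie group $G$ is denoted by $G_0$. It is an open normal subgroup.

\begin{defn}
An \emph{$s$-step $\Z^d$-Weyl system} $(X=G/\Gamma,T_1,\ldots,T_d)$ consists of an $s$-step nilpotent Lie group $G$ with $G_0$ abelian, a discrete cocompact subgroup $\Gamma$, and commuting maps $T_1,\ldots,T_d\colon X\to X$, each a left translation by an element of $G$.
\end{defn}

The space $X$ may be disconnected. For $n\in\Z^d$ we write $T^n=T_1^{n_1}\cdots T_d^{n_d}$.

\subsection{Affine actions and characters}
Let $K$ be a compact abelian group, $m$ its Haar probability measure, and $\widehat K$ its set of continuous characters. An action $(T^h)_{h\in H}$ on $K$ is \emph{affine} if
\[
T^hx=M_hx+\alpha_h \qquad (h\in H,\ x\in K),
\]
where $M_h$ is a continuous automorphism of $K$ and $\alpha_h\in K$. The identity $T^{h+h'}=T^hT^{h'}$ implies $M_{h+h'}=M_hM_{h'}$. The measure $m$ is positive on nonempty open sets and, by uniqueness of Haar measure, is preserved by each $T^h$.

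We use two textbook facts (see \cite[Chapters 1 and 2]{Rud}).
\begin{itemize}
\item[(F1)] Every character of a subgroup of a discrete abelian group extends to a character of the whole group.
\item[(F2)] The set $\widehat K$ is an orthonormal basis of $L^2(K,m)$.
\end{itemize}

\section{Bohr recurrence for affine actions}\label{sec:affine}

In this section we record how Bohr$_0$ sets interact with subgroups, and then apply this to the stabilizers of characters to prove Theorem~\ref{thm:B}.

\subsection{Bohr sets and subgroups}
The following lemma is standard. Its last part is the dual form of a statement in \cite[Section 3.2]{DHM}.

\begin{lema}\label{lem:subgroups}
Let $L$ be a subgroup of $H$ and let $V\subseteq L$ be $L$-Bohr$_0$.
\begin{enumerate}
\item For every coset $C\neq L$ of $L$, the set $H\setminus C$ is $H$-Bohr$_0$.
\item The set $V\cup(H\setminus L)$ is $H$-Bohr$_0$.
\item If $L$ has finite index, then $V$ is $H$-Bohr$_0$.
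\end{enumerate}
\end{lema}

\begin{proof}
(1) The cyclic subgroup of $H/L$ generated by $C$ is nontrivial, so it has a character with a value $z\neq1$ at $C$. Extend it to $H/L$ by (F1) and lift it to a character $\theta$ of $H$. Then $\theta=z$ on $C$, so $\Bohr(\theta;|z-1|)$ is disjoint from $C$.

(2) Take a Bohr neighborhood of $0$ in $L$ contained in $V$ and extend its characters to $H$ by (F1). This gives a Bohr neighborhood $B$ of $0$ in $H$ with $B\cap L\subseteq V$.

(3) Intersect the set in (2) with the finitely many sets in (1).
\end{proof}

\subsection{Correlations of characters}
We begin with an example, not needed for the proofs, that shows what these correlations look like.

\begin{ej}\label{ej:singular}
Let $\alpha,\beta\in\T=\mathbb{R}/\Z$ with $\alpha$ irrational. The maps $T_1(x,y)=(x+\alpha,y+x)$ and $T_2(x,y)=(x,y+\beta)$ define a minimal $\Z^2$-Weyl system on $\T^2$. For $\chi(x,y)=e^{2\pi i y}$, the correlation $\langle\chi\circ T^n,\chi\rangle$ equals $e^{2\pi i n_2\beta}$ if $n_1=0$, and vanishes otherwise. It is supported on a set of density zero and does not tend to zero, so it is not the sum of an almost periodic sequence and a sequence tending to zero. Still, its real part is nonnegative whenever $|e^{2\pi i n_2\beta}-1|<1$.
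\end{ej}

\begin{lema}\label{lem:characters}
Let $(T^h)_{h\in H}$ be an affine action on $K$ and let $\chi,\psi\in\widehat K$.
\begin{enumerate}
\item If $\psi\neq\chi$, then $\langle\chi\circ T^h,\psi\rangle=0$ for all $h$ in an $H$-Bohr$_0$ set.
\item We have $\re\langle\chi\circ T^h,\chi\rangle\geq0$ for all $h$ in an $H$-Bohr$_0$ set.
\end{enumerate}
\end{lema}

\begin{proof}
The group $H$ acts on the set $\widehat K$ by composition with the $M_h$. Let $L=\{h\in H:\chi\circ M_h=\chi\}$ be the stabilizer of $\chi$. Since $\chi\circ T^h=\chi(\alpha_h)\cdot(\chi\circ M_h)$, (F2) gives
\begin{equation}\label{eq:correlation}
\langle\chi\circ T^h,\psi\rangle=
\begin{cases}
\chi(\alpha_h)&\text{if }\chi\circ M_h=\psi,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(1) The set $\{h\in H:\chi\circ M_h=\psi\}$ is either empty or a coset of $L$ other than $L$. Its complement is $H$-Bohr$_0$ by Lemma~\ref{lem:subgroups}(1).

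(2) For $h\in L$ we have $\chi\circ T^h=\lambda(h)\chi$ with $\lambda(h)=\chi(\alpha_h)$. As $T^{h+h'}=T^hT^{h'}$, the map $\lambda$ is a character of $L$. By \eqref{eq:correlation}, $\langle\chi\circ T^h,\chi\rangle$ has positive real part on $V=\{h\in L:|\lambda(h)-1|<1\}$ and vanishes on $H\setminus L$. The union of these two sets is $H$-Bohr$_0$ by Lemma~\ref{lem:subgroups}(2).
\end{proof}

We can now prove Theorem~\ref{thm:B}, which we restate in the notation above.

\begin{thmB}
Let $(T^h)_{h\in H}$ be an affine action on $K$, let $A\subseteq K$ be a Borel set, and let $\epsilon>0$. Then $\{h\in H: m(A\cap T^{-h}A)>m(A)^2-\epsilon\}$ is $H$-Bohr$_0$.
\end{thmB}

\begin{proof}
Put $f=\mathbf{1}_A$ and $c_\chi=\langle f,\chi\rangle$. By (F2) there is a finite set $F\subseteq\widehat K$, containing the trivial character, such that $p=\sum_{\chi\in F}c_\chi\chi$ satisfies $\norm{f-p}_2<\epsilon/2$. Note that $\norm{p}_2\leq\norm{f}_2\leq1$.

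Let $B$ be the intersection of the finitely many $H$-Bohr$_0$ sets that Lemma~\ref{lem:characters} provides for $\chi,\psi\in F$. For $h\in B$ the terms of $\langle p\circ T^h,p\rangle$ with $\chi\neq\psi$ vanish, and so
\[
\re\langle p\circ T^h,p\rangle=\sum_{\chi\in F}|c_\chi|^2\re\langle\chi\circ T^h,\chi\rangle\geq m(A)^2,
\]
because every summand is nonnegative and the trivial character contributes $m(A)^2$. Since $T^h$ preserves $m$, the Cauchy--Schwarz inequality yields
\[
m(A\cap T^{-h}A)=\langle f\circ T^h,f\rangle\geq\re\langle p\circ T^h,p\rangle-2\norm{f-p}_2>m(A)^2-\epsilon. \qedhere
\]
\end{proof}

\section{Recurrence in $\Z^d$-Weyl systems}\label{sec:weyl}

In this section we check that a subgroup of finite index acts affinely on each connected component of a Weyl system, and we deduce Theorem~\ref{thm:A}.

\subsection{Connected components}
The next lemma adapts \cite[Proposition 3.1]{FK} to our setting.

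\begin{lema}\label{lem:components}
Let $(X=G/\Gamma,T_1,\ldots,T_d)$ be a $\Z^d$-Weyl system, let $x\in X$, and put $Y=G_0x$. Then $Y$ is open, the subgroup $L=\{n\in\Z^d:T^nY=Y\}$ has finite index, and the action of $L$ on $Y$ is topologically conjugate to an affine action on a compact abelian group.
\end{lema}

\begin{proof}
For each $y\in X$ the map $g\mapsto gy$ from $G$ to $X$ is continuous and open, so the $G_0$-orbits are open. They partition the compact space $X$, so they are finite in number and each is compact. As $G_0$ is normal, the translations $T^n$ permute them. Hence $L$ has finite index.

Let $\Lambda=\{g\in G_0:gx=x\}$ and $K=G_0/\Lambda$. The map $g\Lambda\mapsto gx$ is a continuous open bijection from $K$ to $Y$, so it is a homeomorphism and $K$ is a compact abelian group.

Let $n\in L$. Then $T^n$ is the translation by some $\tau\in G$, and $\tau x=ax$ for some $a\in G_0$. The stabilizer of this point in $G_0$ equals both $\tau\Lambda\tau^{-1}$ and $a\Lambda a^{-1}=\Lambda$. Therefore conjugation by $\tau$ induces a continuous automorphism $M$ of $K$. The identity
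\[
T^n(gx)=(\tau g\tau^{-1})\,a\,x\qquad(g\in G_0)
\]
says that $T^n$ acts on $K$ as $M$ followed by the translation by $a\Lambda$.
\end{proof}

\subsection{The main theorem}
We prove Theorem~\ref{thm:A} without the minimality hypothesis.

\begin{thmA}
Every set of Bohr recurrence $R\subseteq\Z^d$ is a set of recurrence for every $\Z^d$-Weyl system $(X=G/\Gamma,T_1,\ldots,T_d)$, of any step.
\end{thmA}

\begin{proof}
Let $U\subseteq X$ be open and nonempty. Choose $x\in U$, take $Y$ and $L$ from Lemma~\ref{lem:components}, and regard $Y$ as a compact abelian group with Haar probability measure $m$. The set $A=U\cap Y$ is open and nonempty, so $m(A)>0$. Theorem~\ref{thm:B} with $\epsilon=m(A)^2$ shows that
\[
V=\{n\in L: m(A\cap T^{-n}A)>0\}
\]
is $L$-Bohr$_0$. By Lemma~\ref{lem:subgroups}(3), $V$ is $\Z^d$-Bohr$_0$, so $R$ meets $V$. Since $V\subseteq N(U)$, the proof is complete.
\end{proof}

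\begin{obs}
The nilpotency of $G$ was never used. The theorem thus holds for commuting translations on any compact quotient $G/\Gamma$ of a Lie group with $G_0$ abelian.
\end{obs}

\begin{obs}
The same argument gives measurable recurrence. Let $\mu$ be the $G$-invariant probability measure of a Weyl system $X$, let $A\subseteq X$ be a Borel set, and let $\epsilon>0$. The group $G$ permutes the $G_0$-orbits $Y_1,\ldots,Y_q$ transitively, so $m_j=q\,\mu|_{Y_j}$ is a $G_0$-invariant probability measure, and hence is the Haar measure of $Y_j$. Apply Theorem~\ref{thm:B} and Lemma~\ref{lem:subgroups}(3) to each $A_j=A\cap Y_j$, and intersect the resulting sets. For all $n$ in a $\Z^d$-Bohr$_0$ set we obtain
\[
\mu(A\cap T^{-n}A)=\frac1q\sum_{j=1}^q m_j(A_j\cap T^{-n}A_j)>\frac1q\sum_{j=1}^q m_j(A_j)^2-\epsilon\geq\mu(A)^2-\epsilon,
\]
the last step by convexity. For general measure preserving systems this conclusion is false even when $d=1$, by an example of K\v{r}\'{\i}\v{z} \cite{Kri}.
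\end{obs}

\begin{thebibliography}{99}

\bibitem{ARS}
E.~Ackelsberg, F.~K. Richter, and O.~Shalom, \emph{On the maximal spectral type of nilsystems}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 469--480; arXiv:2307.07213.

\bibitem{DHM}
S.~Donoso, F.~Hern\'andez, and A.~Maass, \emph{On recurrence for $\Z^d$-Weyl systems}, arXiv:2402.16838.

\bibitem{Fol}
E.~F\o lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. \textbf{2} (1954), 5--18.

\bibitem{FK}
N.~Frantzikinakis and B.~Kra, \emph{Polynomial averages converge to the product of integrals}, Israel J. Math. \textbf{148} (2005), 267--276.

\bibitem{GKR}
D.~Glasscock, A.~Koutsogiannis, and F.~K. Richter, \emph{On Katznelson's question for skew-product systems}, Bull. Amer. Math. Soc. \textbf{59} (2022), 569--606.

\bibitem{Gri}
J.~T. Griesmer, \emph{Special cases and equivalent forms of Katznelson's problem on recurrence}, Monatsh. Math. \textbf{200} (2023), 63--79.

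\bibitem{Hal}
P.~R. Halmos, \emph{On automorphisms of compact groups}, Bull. Amer. Math. Soc. \textbf{49} (1943), 619--624.

\bibitem{HKM}
B.~Host, B.~Kra, and A.~Maass, \emph{Variations on topological recurrence}, Monatsh. Math. \textbf{179} (2016), 57--89.

\bibitem{Kat}
Y.~Katznelson, \emph{Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

\bibitem{Kri}
I.~K\v{r}\'{\i}\v{z}, \emph{Large independent sets in shift-invariant graphs: solution of Bergelson's problem}, Graphs Combin. \textbf{3} (1987), 145--158.

\bibitem{Rud}
W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\end{thebibliography}

\end{document}
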